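\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Bcrys}{\mathbb{B}_{\mathrm{crys}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

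\title[Rigidity of crystalline local systems]{Rigidity of crystalline local
systems: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rigidity theorem of Diao--Yao: on a connected rigid
space with good reduction, a semistable $p$-adic local system that is crystalline
at one classical point is crystalline. The proof rests on the observation that one
Frobenius pullback removes every logarithmic pole with zero residue, and it covers
bases with semistable reduction at the same time. We then show that the variant for
potentially crystalline fibers, conjectured by Shankar and stated as a theorem by
Diao--Yao, is false for every $p$. The counterexample is an explicit abelian scheme
over a projective curve with good reduction. Finally, we give a short proof of their
theorem on extension across normal crossing divisors, in a slightly stronger form.
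\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Main results on rigidity}

This article revisits the rigidity statements for $p$-adic local systems in the
work of Diao and Yao \cite{DY}. We fix a complete discretely valued field $K$ of
characteristic $0$, with uniformizer $\varpi$ and perfect residue field $k$ of
characteristic $p$. The model for these statements is the following result
(\cite{LZ}; see \cite{DLLZ2} for general $K$).

\begin{theorem*}[Liu--Zhu]
If an \'etale $\Z_p$-local system on a geometrically connected smooth rigid space
over $K$ is de Rham at one classical point, then it is de Rham at every classical
point, and its Hodge--Tate weights do not depend on the point.
\end{theorem*}

Crystallinity does not propagate in this way in general. The main theorem of
Diao--Yao says that it does for semistable local systems over a base with good
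reduction.

\begin{theorem}[{\cite[Theorem 1.1]{DY}}]\label{thm:main}
Let $\fX$ be a connected smooth $p$-adic formal scheme over $\mO_K$, and let $\LL$
be a semistable \'etale $\Z_p$-local system on its generic fiber. If $\LL$ is
crystalline at one classical point, then $\LL$ is a crystalline local system, and
it is crystalline at every classical point.
\end{theorem}

The point need not be $K$-rational. We obtain Theorem \ref{thm:main} as a special
case of the version with semistable reduction, which takes no further work.

\begin{theorem}[{\cite[Theorem 3.11]{DY}}]\label{thm:st}
Let $\fX$ be a semistable $p$-adic formal scheme over $\mO_K$ with special fiber
$Z$, and let $\LL$ be a semistable \'etale $\Z_p$-local system on its generic
fiber. Suppose that every connected component of the smooth locus $Z^{\mathrm{sm}}$
contains the specialization of a classical point at which $\LL$ is crystalline.
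Then $\LL$ is a crystalline local system, and it is crystalline at every classical
point.
\end{theorem}

\subsection*{The result on log crystals}

To prove these theorems one must descend a log $F$-isocrystal on $Z$ to an ordinary
$F$-isocrystal. We know of two earlier methods. Diao--Yao expand the descent datum
in power series and analyze the cocycle condition coefficient by coefficient, first
for smooth $Z$ and then, by a further induction, for semistable $Z$
\cite[\S\S2--3]{DY}. For smooth $Z$ one can instead use the theorem of Guo--Yang
\cite{GY} that log $F$-isocrystals are equivalent to $F$-isocrystals with a
monodromy operator; see \cite[Remark 1.11]{DY}. That equivalence rests on a
relative form of the theorems of Breuil and Hyodo--Kato. We need neither the
cocycle analysis nor the equivalence. We prove the following instead, where $F$ is
the absolute Frobenius.

\begin{theorem}\label{thm:crystal}
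Let $\mE$ be a log crystal on a semistable log scheme $Z^{\log}$ over $k$.
\begin{enumerate}
\item The rank of each power of the monodromy of $\mE$ is constant on the closed
points of each connected component of $Z^{\mathrm{sm}}$.
\item If the monodromy vanishes at one closed point of each of these components,
then $F^*\mE$ descends to a crystal on $Z$.
\end{enumerate}
\end{theorem}

Part (1) holds because the monodromy is the residue of a log connection, and a
residue is horizontal. This idea is standard, and it is present in different forms
in \cite{GY} and \cite{DY}. Our simplification is in part (2), which comes down to
the fact that Frobenius sends every divided power $w^n/n!$, $n\geq1$, to a multiple
of $w$. This is a form of Dwork's trick that takes one step, with no limit and no
denominators. The Frobenius pullback cannot be omitted (Remark \ref{rem:needF}).

\subsection*{Shankar's rigidity conjecture}

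Shankar conjectured that, on a geometrically connected smooth projective variety
with good reduction, any \'etale $\Z_p$-local system that is potentially
crystalline at one classical point is so at all of them. This is stated as
\cite[Theorem 1.5]{DY}. We do not reprove that statement, because it is false.

\begin{theorem}\label{thm:counter}
For every prime $p$ there are a finite extension $K/\Q_p$, a smooth projective
curve $\mX$ over $\mO_K$ with geometrically connected fibers, an abelian scheme $A$
over $X=\mX_K$, and closed points $x_0,x_1$ of $X$, such that $A_{x_0}$ has
potentially good reduction and $A_{x_1}$ does not. The local system $T_pA$ is
potentially crystalline at $x_0$ but not at $x_1$.
\end{theorem}

This also answers \cite[Question 1.16]{DY} in the negative. The abelian scheme is
the Weil restriction of a family of Jacobians along a finite \'etale cover of $X$.
Several ingredients are borrowed. The family is of the kind studied by
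Deligne--Mostow \cite{DM}. The cover comes from Abhyankar's lemma, as in the
unramified correspondences of Bogomolov--Tschinkel \cite{BT}. That an \'etale cover
of a curve with good reduction can have bad reduction is familiar from Raynaud's
work \cite{Ray}, and Lawrence--Li \cite{LL} used finite \'etale direct images to
refute a different guess about local systems. Remark \ref{rem:gap} identifies the
step of \cite{DY} that fails.

\subsection*{Extension across normal crossing divisors}

The remaining main result of \cite{DY} also has a short proof.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{DY}}]\label{thm:extend}
Let $D$ be a reduced normal crossing divisor in a smooth rigid space $Y$ over $K$.
Let $\LL$ be an \'etale $\Z_p$-local system on $Y-D$ that is crystalline at every
classical point. Then $\LL$ extends uniquely to an \'etale $\Z_p$-local system on
$Y$, and the extension is crystalline at every classical point of $Y$.
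\end{theorem}

In \cite{DY} the last assertion is made for quasi-compact $Y$ and after enlarging
$K$. The argument there uses the pointwise criterion of \cite{GY}, descent of log
isocrystals on chains of annuli, and the logarithmic Riemann--Hilbert
correspondence \cite{DLLZ2,OSZ}. We compare the fibers of $\LL$ at two tangential
base points, which are crystalline by Tong Liu's theorem on limits of crystalline
representations.

\subsection*{Conventions}

Write $W=W(k)$ and $a^{[n]}=a^n/n!$. As in \cite[Definition 2.1]{DY}, (log)
crystals are finite locally free and are taken over $W$ with its trivial log
structure, and (log) isocrystals are objects of the isogeny category. Remark
\ref{rem:convention} treats a more general convention. The three sections below are
independent, and each states the results it quotes. No result of \cite{DY} is used.

\section{Log crystals and rigidity over semistable log schemes}

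In this section we prove Theorem \ref{thm:crystal} and deduce Theorems
\ref{thm:main} and \ref{thm:st}.

\subsection{Setup}

A log scheme $Z^{\log}$ over $k$ is \emph{semistable} if, \'etale locally, it is
strictly \'etale over $\spec k[t_0,\dots,t_d]/(t_0\cdots t_r)$ with the log
structure generated by $t_0,\dots,t_r$. The case $r=0$ is that of a smooth scheme
with log structure $\N\to\mO_Z$, $1\mapsto0$; it is the only case needed for
Theorem \ref{thm:main}. Let $\pi\colon Z^{\log}\to Z$ forget the log structure.

Put $w=t_0\cdots t_r$. A \emph{chart} is an affine \'etale $Z$-scheme presented as
$\spec P/(p,w)$, with the above log structure, where $P$ is the $p$-adic completion
of an \'etale $W[t_0,\dots,t_d]$-algebra and $P/(p,t_i)$ is a domain for all
$i\leq r$. Since \'etale algebras lift, every \'etale $Z$-scheme is covered by
charts, and $Z^{\mathrm{sm}}$ is covered by charts with $r=0$.

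Given a chart, let $S$ be the $p$-completed divided power envelope of $(w)\subset
P$. Its elements are the sums $\sum a_nw^{[n]}$ with $a_n\in P$ tending to $0$. The
derivations $\partial_j=\partial/\partial t_j$ and the Frobenius lift
$\varphi\colon t_j\mapsto t_j^p$ extend to $P$ and to $S$. As $P$ is flat over
$W[w]$, any lift of a $k$-basis of $P/(p,w)$ is a topological basis of $S$ over the
domain $W\langle w\rangle^{\mathrm{PD}}\subset W[1/p][[w]]$. Hence $w$, and with it
each of $t_0,\dots,t_r$, is a nonzerodivisor in $S$.

We use the standard description of crystals by connections
(\cite[Theorem 6.6]{BO}, \cite[Theorem 6.2]{Kato}).
\begin{itemize}
\item[(A)] Evaluation on $S$ identifies crystals on a chart with finite projective
$S$-modules $M$ carrying an integrable, topologically quasi-nilpotent connection
$\nabla$. The same holds for log crystals and connections with logarithmic poles
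along $t_0,\dots,t_r$. These equivalences are compatible with pullback. For a
connection without poles, quasi-nilpotence means that every $\nabla(\partial_j)$ is
locally nilpotent on $M/pM$.
\end{itemize}
The functor $\pi^*$ regards a connection as a log connection. It is fully faithful
on each chart, because $t_0,\dots,t_r$ are nonzerodivisors. Since crystals satisfy
\'etale descent, \emph{$\pi^*$ is fully faithful, and a log crystal descends to $Z$
as soon as it descends on every chart.}

\subsection{Monodromy as a residue}

Let $(M,\nabla)$ be the value of a log crystal $\mE$ on a chart. For $i\leq r$, put
$R_i=P/t_iP$, which is a noetherian domain, and
\[
I_i=\ker(S\to R_i)=\Big\{\sum a_nw^{[n]} : a_0\in t_iP\Big\},
\qquad \theta_i=\nabla(t_i\partial_i).
\]
Since $t_i\partial_i(S)\subset I_i$, the operator $\theta_i$ induces an
$R_i$-linear endomorphism $N_i$ of $M/I_iM$, the \emph{residue} along $t_i$.

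For $k'/k$ finite, the standard log point over $k'$ is a chart with
$P=W(k')\langle u\rangle$. The \emph{monodromy} of a log crystal on it is the
residue along $u$. This is the operator of Hyodo--Kato, namely the first order term
of the descent datum, up to a choice of sign. For a map $\iota$ from this log point
to $Z^{\log}$, let $N_\iota$ be the monodromy of $\iota^*\mE$. The monodromy at a
closed point of $Z^{\mathrm{sm}}$ is $N_\iota$ for the strict map $\iota$ given by
that point.

After enlarging $k'$, the map $\iota$ factors through a chart. By \'etaleness it
lifts to a map $P\to W(k')[[u]]$ of the form $t_j\mapsto[c_j]u^{m_j}$, with
$c_j\neq0$ for $j\leq r$ and $m_j=0$ for $j>r$. Let $\alpha\colon P\to W(k')$ be
its value at $u=0$. The induced map $S\to W(k')\langle u\rangle^{\mathrm{PD}}$
sends $d\log t_i$ to $m_i\,d\log u$ for $i\leq r$ and kills the other $dt_j$.
Therefore
\begin{equation}\label{eq:N}
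N_\iota=\sum_{m_i>0}m_i\,\alpha^*N_i .
\end{equation}
In particular, when $r=0$, the monodromy at a closed point is $\alpha^*N_0$, and
every $N_\iota$ at that point is a positive multiple of it.

\subsection{Semistable and crystalline local systems}

We first deduce the rigidity theorems. Let $\fX$ be semistable, and let $Z^{\log}$
be its special fiber with the log structure induced by the divisorial one on $\fX$.
Following \cite{GY,DY}, a local system $\LL$ on the generic fiber is
\emph{semistable} if it is associated with a log $F$-isocrystal $\mE$ on
$Z^{\log}$, meaning that there is a Frobenius equivariant isomorphism
$\Bcrys(\mE)\cong\Bcrys\otimes_{\Z_p}\LL$. It is \emph{crystalline} if $\mE$ can be
taken to come from an $F$-isocrystal on $Z$. Association is preserved by pullback,
and over a point it recovers Fontaine's theory \cite{Breuil,GY}. We use this in the
following form.
\begin{itemize}
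\item[(B)] Let $\LL$ be associated with $\mE$. Let $x$ be a classical point with
residue field $K'$, and let $\iota$ be the map of log special fibers induced by
$\spf\mO_{K'}\to\fX$. Then $\LL|_x$ is a semistable representation, and it is
crystalline if and only if $N_\iota=0$.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:st}, given Theorem
\ref{thm:crystal}]
Let $\LL$ be associated with $\mE$. By (B) and \eqref{eq:N}, the monodromy of $\mE$
vanishes at a closed point of each component of $Z^{\mathrm{sm}}$. By Theorem
\ref{thm:crystal}, there is a crystal $\mE'$ on $Z$ with $F^*\mE\cong\pi^*\mE'$.
The Frobenius structure gives $\mE\cong F^*\mE\cong\pi^*\mE'$ as log isocrystals,
and it descends to $\mE'$ because $\pi^*$ is fully faithful and commutes with
$F^*$. So $\LL$ is crystalline. All residues of $\pi^*\mE'$ vanish, so $\LL$ is
crystalline at every classical point by (B).
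\end{proof}

\subsection{Proof of Theorem \ref{thm:crystal}}

\begin{lemma}\label{lem:horizontal}
Let $s$ be a horizontal section of a finite projective $R_0$-module $H$ with a
connection without poles. If $\alpha^*s=0$ for one $W$-algebra map
$\alpha\colon R_0\to W(k')$ with $k'/k$ finite, then $s=0$.
\end{lemma}

\begin{proof}
The ideal $J=\{\lambda(s):\lambda\in H^\vee\}$ is stable under
$\partial_1,\dots,\partial_d$ and is killed by $\alpha$. So each element of $J$ has
zero Taylor series at $\alpha$. By Krull's intersection theorem in the noetherian
domain $R_0[1/p]$, we get $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
(1) Take a chart with $r=0$. The derivations $\partial_1,\dots,\partial_d$ preserve
$I_0$, so $\nabla$ induces a connection on $M/I_0M$. By integrability $N_0$ is
horizontal, and so is each $\bigwedge^a(N_0^b)$. By Lemma \ref{lem:horizontal}, the
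rank of $\alpha^*N_0^b$ equals the generic rank of $N_0^b$ for every $\alpha$. Thus
the ranks in question are locally constant on $Z^{\mathrm{sm}}$.

(2) By the proof of (1), the residue vanishes on every chart with $r=0$. Now take
any chart and fix $i\leq r$. Inverting $w/t_i$ gives a chart with a single branch,
and $R_i\to R_i[(w/t_i)^{-1}]^\wedge$ is injective, since it is so modulo $p$.
Hence $N_i=0$, that is,
\[
\theta_iM\subset I_iM .
\]
For $n\geq1$ we have
\[
\varphi(w^{[n]})=\frac{w^{pn}}{n!}=w\cdot\frac{(pn-1)!}{n!}\,w^{[pn-1]},
\qquad\text{and therefore}\qquad \varphi(I_i)\subset t_iS .
\]
The value of $F^*\mE$ on the chart is $M'=S\otimes_{\varphi,S}M$, with connection
\[
\nabla(1\otimes m)=p\sum_{i\leq r}(1\otimes\theta_im)\,\frac{dt_i}{t_i}
+p\sum_{j>r}t_j^{p-1}\big(1\otimes\nabla(\partial_j)m\big)\,dt_j .
\]
Here $1\otimes\theta_im\in\varphi(I_i)M'\subset t_iM'$, so this connection has no
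poles. It is integrable as an ordinary connection, because $t_0,\dots,t_r$ are
nonzerodivisors. It is quasi-nilpotent, because the generators $1\otimes m$ are
horizontal modulo $p$ and each $\partial_j$ is locally nilpotent on $S/pS$. By (A),
$F^*\mE$ descends on every chart, and hence on $Z$.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:st}. We add three
remarks that were not needed for it.

\begin{remark}
For $\fX=\spf\mO_K\langle t_0,t_1\rangle/(t_0t_1-\varpi)$,
\cite[Theorem 1.4]{DY} also allows one to test crystallinity on the open annulus.
The two points $t_0=\varpi^{1/3}$ and $t_0=\varpi^{2/3}$ suffice. They have
$(m_0,m_1)=(1,2)$ and $(2,1)$, so \eqref{eq:N} shows that $N_0$ and $N_1$ both
vanish at the node. The connection on $M/I_0M$ then has no pole, and Lemma
\ref{lem:horizontal} gives $N_0=0$. By symmetry $N_1=0$.
\end{remark}

\begin{remark}\label{rem:convention}
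One may define isocrystals more generally as crystals of finite projective
$\mO[1/p]$-modules on $p$-complete affine thickenings. These also satisfy \'etale
descent \cite{Mathew}, and the proof of Theorem \ref{thm:st} applies to them. Now
$M$ is finite projective over $S[1/p]$, and the same argument shows that the
connection on $M\cong\varphi^*M$ has no poles. For quasi-nilpotence, choose
finitely many generators $e_a$ of $M$, and $n\geq1$ such that all
$p^{n-1}\nabla(\partial_j)e_a$ lie in $\sum_bSe_b$. The elements $\varphi^n(e_a)$
then span a $\nabla$-stable lattice, in which they are horizontal modulo $p$.
\end{remark}

\begin{remark}\label{rem:needF}
In Theorem \ref{thm:crystal}(2), $\mE$ itself need not descend, even up to isogeny,
contrary to \cite[Theorem 1.9(1)]{DY}. On the standard log point, take
$S=W\langle u\rangle^{\mathrm{PD}}$ and $M=Se$ with $\theta e=u^{[p]}e$. Modulo
$p$, the operator $\theta^p-\theta$ is multiplication by the nilpotent element
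$-u^{[p]}$, so $M$ defines a log crystal. Its monodromy is zero. Every isocrystal
on $\spec k$ is trivial, so descent would require a nonzero horizontal section of
$M[1/p]$. Such a section is a constant multiple of $\exp(-u^{[p]}/p)\,e$. The
coefficient of $u^{[pn]}$ in this series has valuation $-n$, so the series is not
in $S[1/p]$. The argument of \cite[\S2]{DY} only sees thickenings on which $u=0$.
\end{remark}

\section{A counterexample to the crystalline rigidity conjecture}

In this section we prove Theorem \ref{thm:counter}. Fix a prime $\ell\geq5$
different from $p$. Let $K=\Q_p(\mu_{p\ell})$, and let $\zeta\in K$ be a primitive
$p$-th root of unity.

\subsection{Reduction of cyclic covers}

Let $E$ be a complete discretely valued field with uniformizer $\tau$, whose
residue field is algebraically closed of characteristic different from $\ell$. Let
$g\in E(u)^\times$. Assume that the set $B$ of zeros and poles of $g$ lies in
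$\PP^1(E)$ and has at least three elements, and that the order of $g$ at each of
them is prime to $\ell$. Let $\mathcal P$ be the stable model of the marked line
$(\PP^1_E,B)$. Its special fiber is a tree of projective lines, on which $B$
specializes to distinct smooth points. Each node divides $B$ into two nonempty
parts. Call the node \emph{split} if the orders of $g$ on one part, or equivalently
on the other, add up to a multiple of $\ell$. The next lemma is well known; compare
\cite{BW}.

\begin{lemma}\label{lem:cyclic}
Let $J$ be the Jacobian of the smooth projective curve $y^\ell=g(u)$. If no node is
split, then $J$ has good reduction over $E(\tau^{1/\ell})$. If some node is split,
then $J$ does not have potentially good reduction.
\end{lemma}

\begin{proof}
Let $\mO'$ be the valuation ring of $E(\tau^{1/\ell})$, and let $\mathcal C$ be the
normalization of $\mathcal P_{\mO'}$ in the curve. At a closed point of the special
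fiber, the completed local ring of $\mathcal P_{\mO'}$ is $\mO'[[s]]$ or
$\mO'[[s,s']]/(ss'-\tau^e)$, where $s$ is a coordinate on $\PP^1_E$. At a marked
point we take the marked section to be $s=0$. Factoring $g$ into linear factors in
$s$ shows that $g=\tau^js^a\cdot(\text{unit})$. Here $a$ is $0$ at an unmarked
smooth point, the order of $g$ at a marked point, and the sum of the orders on one
side at a node.

Both $\tau$ and the unit are $\ell$-th powers. So if $\ell\mid a$, the cover
consists locally of $\ell$ disjoint copies of the base. Otherwise it is obtained by
adjoining $\sigma=s^{1/\ell}$, and its local ring is $\mO'[[\sigma]]$ or
$\mO'[[\sigma,\sigma']]/(\sigma\sigma'-\tau^{e/\ell})$. Thus $\mathcal C$ is
semistable. It has $\ell$ nodes over each split node, one node over each other
node, and no further nodes.

A connected subcurve of the tree that contains a marked point has connected
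preimage. Indeed, $\mu_\ell$ permutes the connected components of the preimage
transitively, and it fixes the point above the marked point. If no node is split,
the dual graph of the special fiber of $\mathcal C$ is therefore connected, with as
many edges as the tree and at least as many vertices, so it is a tree. If some node
is split, the preimages of its two sides are connected and meet in $\ell$ points,
so the dual graph has a cycle. Finally, $J$ has semiabelian reduction over $\mO'$,
with toric rank equal to the first Betti number of this graph
\cite[\S9.2, Example 8, and \S9.7, Corollary 2]{BLR}. This rank is unchanged by
further finite extensions.
\end{proof}

\subsection{An \'etale cover of a curve with good reduction}

Consider the polynomial
\[
\psi(z)=\int_0^z(1-v^p)^p\,dv
=\sum_{j=0}^p(-1)^j\binom pj\frac{z^{pj+1}}{pj+1}\ \in\ \Z_{(p)}[z].
\]
It has degree $p^2+1$, its leading coefficient is a $p$-adic unit, and
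\begin{equation}\label{eq:psi}
\psi(z)\equiv z(1-z)^{p^2}\pmod p .
\end{equation}
Put $c=\psi(1)$. The integral shows that $c\neq0$, and \eqref{eq:psi} shows that
$p\mid c$. By Hensel's lemma there is $b\in p\Z_p$ with $\psi(b)=c$. The finite
critical points of $\psi$ are the $\zeta^i$. Each has ramification index $p+1$, and
$\psi(\zeta^i)=c\zeta^i$. Define
\[
h\colon\PP^1_z\to\PP^1_t,\qquad t=\frac{\psi(z)-c}{c\,(\zeta-1)} .
\]
This map of curves over $K$ has three properties.
\begin{enumerate}
\item[(i)] It is \'etale over the complement of
$\Sigma=\{a_0,\dots,a_{p-1},\infty\}$, where $a_i=(\zeta^i-1)/(\zeta-1)$. Its
ramification indices belong to $\{1,\,p+1,\,p^2+1\}$.
\item[(ii)] The points of $\Sigma$ have distinct reductions, since $a_i$ reduces to
$i$.
\item[(iii)] It maps the four distinct points $1,\zeta,b,\infty$ into $\Sigma$.
\end{enumerate}

Let $n=\ell(p+1)(p^2+1)$, which is prime to $p$. Let $X$ be the smooth projective
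curve
\[
X\colon\quad v^n=\prod_{i=0}^{p-1}(t-a_i),
\]
and let $\mX$ be the normalization of $\PP^1_{\mO_K}$ in $X$. By (ii), $\Sigma$
extends to disjoint sections of $\PP^1_{\mO_K}$. Away from them
$\mX\to\PP^1_{\mO_K}$ is \'etale. The right side of the equation has order $1$ or
$-p$ along each section, and these orders are prime to $n$. So near a section $\mX$
is obtained, \'etale locally, by taking an $n$-th root of its equation. Hence
\emph{$\mX$ is smooth and projective over $\mO_K$}. It is totally ramified along
$\Sigma$, so its fibers are geometrically connected.

Let $Y$ be the normalization of $X\times_{\PP^1_t}\PP^1_z$, with projections
$f\colon Y\to X$ and $q\colon Y\to\PP^1_z$.

\begin{lemma}\label{lem:etale}
The map $f$ is finite \'etale. All ramification indices of $q$ above
$1,\zeta,b,\infty$ are divisible by $\ell$.
\end{lemma}

\begin{proof}
Away from $\Sigma$, the map $f$ is a base change of an \'etale map. Let $y$ be a
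geometric point of $Y$ above $\Sigma$, and let $e$ be the ramification index of $h$
at $q(y)$. We are in characteristic $0$, so by Abhyankar's lemma and (i) the index
of $y$ over $\PP^1_t$ is $\mathrm{lcm}(n,e)=n$. Thus $f$ has index $1$ at $y$, and
$q$ has index $n/e$, which is a multiple of $\ell$. Now use (iii).
\end{proof}

\subsection{The abelian scheme}

For $z\in T=\PP^1_z-\{1,\zeta,b,\infty\}$, let $J_z$ be the Jacobian of the smooth
projective curve
\[
y^\ell=(u-z)^{\ell-2}(u-1)(u-\zeta)(u-b).
\]
The five branch points stay distinct, so the $J_z$ form an abelian scheme $J$ over
$T$. Modulo $\ell$, the orders of the right side are as follows.
\[
\begin{array}{c|ccccc}
u& z&1&\zeta&b&\infty\\ \hline
\text{order}&-2&1&1&1&-1
\end{array}
\]

\begin{lemma}\label{lem:family}
\begin{enumerate}
\item The pullback $q^*J$ extends to an abelian scheme $J_Y$ over $Y$.
\item If $z\in\mO_{\overline K}$ reduces neither to $0$ nor to $1$, then $J_z$ has
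potentially good reduction.
\item If $z\in\mO_{\overline K}-\{1,\zeta\}$ reduces to $1$, then $J_z$ does not
have potentially good reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\beta\in\{1,\zeta,b,\infty\}$, and let $\tau$ be a local parameter of
$\PP^1_z$ at $\beta$. Over $E=\overline K((\tau))$ the stable marked line has one
node, which separates $\{z,\beta\}$ from the other three points. The orders at $z$
and $\beta$ add up to $-1$ or $-3$ modulo $\ell$, so the node is not split. By
Lemma \ref{lem:cyclic}, $J$ has good reduction over
$\overline K((\tau^{1/\ell}))$. By Lemma \ref{lem:etale}, this field is contained
in the completed local field of $Y_{\overline K}$ at every point above $\beta$.
N\'eron models commute with strict henselization and completion \cite[\S7.2]{BLR},
so the N\'eron model of $q^*J$ over $Y$ is an abelian scheme.

For (2) and (3), we apply Lemma \ref{lem:cyclic} over the completed maximal
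unramified extension of $K(z)$. The points $1,\zeta,b,\infty$ reduce to
$1,1,0,\infty$. In case (2) there is one node, and it separates $\{1,\zeta\}$ from
the other points. The sum of the orders is $2$, so it is not split. In case (3)
some node separates $\{z,1,\zeta\}$ from $\{b,\infty\}$. It is split, since
$-2+1+1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $A$ be the Weil restriction of $J_Y$ along $f$ \cite[\S7.6]{BLR}. As $f$ is
finite \'etale, $A$ is an abelian scheme over $X$, and for $x\in X(\overline K)$ we
have
\[
A_x=\prod_{f(y)=x}(J_Y)_y .
\]

Choose $x_0\in X(\overline K)$ above $t=(1-c)/(c(\zeta-1))$. If $f(y)=x_0$, then
$z=q(y)$ satisfies $\psi(z)=1$. So $z$ is integral, and by \eqref{eq:psi} it
reduces neither to $0$ nor to $1$. By Lemma \ref{lem:family}(2), every factor of
$A_{x_0}$ has potentially good reduction.

Choose $y_1\in Y(\overline K)$ with $q(y_1)=1+p$, and put $x_1=f(y_1)$. Then
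$J_{1+p}$ is a factor of $A_{x_1}$. By Lemma \ref{lem:family}(3), $A_{x_1}$ does
not have potentially good reduction.

An abelian variety over a finite extension of $\Q_p$ has good reduction if and only
if its $p$-adic Tate module is crystalline \cite{CI}. This gives the assertion
about $T_pA$.
\end{proof}

\begin{remark}\label{rem:gap}
The argument for \cite[Theorem 1.5]{DY} combines the $p$-adic monodromy theorem for
curves (see \cite{DMY}) with a refinement of it, \cite[Theorem 4.21]{DY}. The
refinement asserts that a finite cover making $\LL$ semistable can be chosen so
that some preimage of a given point specializes to a smooth point of a component
dominating $\mX_k$. It is this refinement that fails for $T_pA$ and $x_0$. Together
with Theorem \ref{thm:main}, it would give potentially crystalline points in all
but finitely many residue discs of $X$. However, for $t\in\mO_{\overline K}-\Sigma$
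the equation $\psi(z)=c+c(\zeta-1)t$ has a root $z\neq1,\zeta$ reducing to $1$, by
\eqref{eq:psi}. So $T_pA$ is not potentially crystalline at any point above such a
$t$. One gap in the proof of the refinement is its last step, which assumes that a
normalized fiber product of covers has a preimage of the required kind whenever
each factor does.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} still gives the conclusion of the conjecture whenever $\LL$
becomes semistable on a connected finite cover \emph{with good reduction}, since a
semistable and potentially crystalline representation is crystalline. The example
is also consistent with the prime-to-$p$ rigidity result of \cite{OSZ} recalled in
\cite[\S1]{DY}. That result concerns $\Z_l$-local systems of rank $d$ with
$p\nmid\#\GL_d(\mathbb F_l)$, which forces $d<p-1$. Our Tate modules have rank
$3(\ell-1)(p^2+1)$.
\end{remark}

\section{Extension of pointwise crystalline local systems}

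In this section we prove Theorem \ref{thm:extend}, starting with the punctured
disc. Besides the theorem of Liu--Zhu, we quote two results.
\begin{itemize}
\item[(C)] (The rigid Abhyankar lemma: \cite{Lut}, \cite[Theorem 1.6]{Hansen},
\cite[Proposition 4.2.1]{DLLZ1}.) A finite \'etale cover of $Y-D$ extends, uniquely
and functorially, to a finite cover of $Y$ by a normal space. Near a smooth
classical point of $D$ with local equation $t$, the extension is \'etale locally a
disjoint union of covers $s^e=t$.
\item[(D)] (\cite{Liu}; see also \cite{Gao}.) Let $\rho\colon G_K\to\GL_d(\Z_p)$ be
continuous. Suppose that, for every $n$, the representation $\rho\bmod p^n$ is the
reduction of a lattice in a crystalline representation, with Hodge--Tate weights
bounded independently of $n$. Then $\rho$ is crystalline.
\end{itemize}

\subsection{The punctured disc}

\begin{theorem}\label{thm:disc}
Theorem \ref{thm:extend} holds when $Y$ is the closed unit disc $\D$ and $D=\{0\}$.
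\end{theorem}

\begin{proof}
Let $t$ be the coordinate and $d$ the rank of $\LL$. The local ring $\mO_{\D,0}$ is
a henselian discrete valuation ring with residue field $K$. A choice of compatible
roots of $t$ identifies the absolute Galois group of its fraction field with
$\widehat\Z(1)\rtimes G_K$. By (C), the torsors of bases of the sheaves $\LL/p^n$
extend to finite covers of $\D$. Their germs at $0$ define a continuous
representation
\[
\rho\colon\widehat\Z(1)\rtimes G_K\to\GL_d(\Z_p).
\]
Let $\gamma$ be a topological generator of $\widehat\Z(1)$, and put
$\tau=\rho(\gamma)$. Let $\chi\colon G_K\to\widehat\Z^\times$ be the cyclotomic
character, and let $g\mapsto\gamma^{\nu(g)}$ be the Kummer cocycle of a compatible
system of roots of $\varpi$. Define two representations of $G_K$ by
\[
\rho_1(g)=\rho(g),\qquad\rho_\varpi(g)=\tau^{\nu(g)}\rho(g).
\]
They are the fibers of $\LL$ at the tangent vectors $1$ and $\varpi$, in the sense
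of Deligne \cite{Deligne}.

\smallskip
\noindent\emph{Step 1: $\rho_1$ and $\rho_\varpi$ are crystalline.}
Fix $n$. Then $\rho\bmod p^n$ factors through a finite quotient
$\mu_m\rtimes\Gal(K'/K)$, which is the group of the cover $s^m=t$ over $K'$. On a
small enough punctured disc, $\LL/p^n$ is the local system defined by this cover
and this representation. Let $a\in\{1,\varpi\}$. Using the point
$s=a^{1/m}\varpi^j$, we see that the fiber of $\LL/p^n$ at $t=a\varpi^{mj}$ is
$\rho_a\bmod p^n$ for large $j$. The fibers of $\LL$ are crystalline, and by
Liu--Zhu they all have the same Hodge--Tate weights. So (D) applies to $\rho_a$.

\smallskip
\noindent\emph{Step 2: $\tau$ is unipotent.}
Consider the commutative algebra $\Lambda=\Q_p[\tau]\subset M_d(\Q_p)$ and its
nilradical $\fn$. The action of $G_K$ on the crystalline representation
$\Hom(\rho_1,\rho_\varpi)$ is
\[
g*\lambda=\tau^{\nu(g)}\rho(g)\lambda\rho(g)^{-1},
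\qquad\text{so that}\qquad g*\tau^j=\tau^{\nu(g)+j\chi(g)} .
\]
It preserves $\Lambda$ and the powers of $\fn$. Hence $\Lambda/\fn$ and
$\Lambda/\fn^2$ are crystalline.

The image $\bar\tau$ of $\tau$ in $\Lambda/\fn$ has finite order, by Grothendieck's
familiar argument. Indeed, the algebra $\Lambda/\fn$ has finitely many
automorphisms, so $\bar\tau^{\chi(g)}=\bar\tau$ for all $g$ in an open subgroup of
$G_K$. The $p$-component $\chi_p$ is nontrivial on that subgroup, and some power of
$\bar\tau$ topologically generates a pro-$p$ group, which must then be finite.

Thus $G_K$ acts on $\Lambda/\fn$ through a finite quotient. A crystalline
representation with finite image is unramified, so $\bar\tau^{\nu(g)}=g*1=1$ for
all $g$ in the inertia group. For every $m$, the polynomial $s^m-\varpi$ is
irreducible over $K^{\mathrm{ur}}$, so $\nu$ takes every value modulo $m$ on
inertia. Therefore $\bar\tau=1$.

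\smallskip
\noindent\emph{Step 3: $\tau=1$.}
By Step 2, $\epsilon=\tau-1$ generates $\fn$. If $\epsilon\neq0$, then
$\Lambda/\fn^2$ has basis $1,\epsilon$, and
\[
g*1=1+\nu_p(g)\,\epsilon,\qquad g*\epsilon=\chi_p(g)\,\epsilon ,
\]
where $\nu_p$ is the $p$-component of $\nu$. This is the extension of $\Q_p$ by
$\Q_p(1)$ given by the Kummer class of $\varpi$. It is not crystalline, because
$\varpi$ is not a unit \cite[Example 3.9]{BK}. So $\epsilon=0$.

\smallskip
The extended covers are therefore \'etale at $0$, and $\LL$ extends to $\D$,
uniquely by (C). Its fiber at $0$ is $\rho_1$, which is crystalline by Step 1.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:extend}]
Let $V_n\to Y$ be the normal finite cover that extends the torsor of bases of
$\LL/p^n$. Let $y$ be a smooth classical point of $D$. After extending scalars to
its residue field, $y$ is the center of a polydisc in which $D$ is a coordinate
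hyperplane $t=0$. By (C), $V_n$ is \'etale locally at $y$ a union of covers
$s^e=t$, and its restriction to the $t$-axis is normal with the same exponents $e$.
Theorem \ref{thm:disc} shows that they all equal $1$.

So the branch locus of $V_n\to Y$ lies in the singular locus of $D$, which has
codimension at least $2$ in $Y$. It is then empty, by Zariski--Nagata purity of the
branch locus, applied to the regular rings of affinoid opens of $Y$. By (C), the
group actions and transition maps extend to the $V_n$. These torsors define an
extension of $\LL$ to $Y$, which is unique by (C).

Finally, let $y$ be any classical point of $D$. Over its residue field, $y$ is the
center of a polydisc. Choose a line through $y$ that is not contained in $D$. A
small disc around $y$ in this line meets $D$ only at $y$, so $\LL|_y$ is
crystalline by Theorem \ref{thm:disc}.
\end{proof}

\begin{thebibliography}{DLLZ2}

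\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of
motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron
models}, Springer, 1990.

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology},
Princeton University Press, 1978.

\bibitem[Br]{Breuil} C.~Breuil, \emph{Repr\'esentations $p$-adiques semi-stables et
transversalit\'e de Griffiths}, Math. Ann. \textbf{307} (1997).

\bibitem[BT]{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{Unramified correspondences},
Contemp. Math. \textbf{300} (2002).

\bibitem[BW]{BW} I.~Bouw and S.~Wewers, \emph{Computing $L$-functions and
semistable reduction of superelliptic curves}, Glasg. Math. J. \textbf{59} (2017).

\bibitem[CI]{CI} R.~Coleman and A.~Iovita, \emph{The Frobenius and monodromy
operators for curves and abelian varieties}, Duke Math. J. \textbf{97} (1999).

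\bibitem[De]{Deligne} P.~Deligne, \emph{Le groupe fondamental de la droite
projective moins trois points}, Galois groups over $\Q$, Springer, 1989.

\bibitem[DLLZ1]{DLLZ1} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu, \emph{Logarithmic
adic spaces: some foundational results}, $p$-adic Hodge theory, singular varieties,
and non-abelian aspects, Springer, 2023.

\bibitem[DLLZ2]{DLLZ2} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu, \emph{Logarithmic
Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc.
\textbf{36} (2023).

\bibitem[DM]{DM} P.~Deligne and G.~D.~Mostow, \emph{Monodromy of hypergeometric
functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63}
(1986).

\bibitem[DMY]{DMY} H.~Diao, Y.~S.~Moon and Z.~Yao, \emph{A $p$-adic monodromy
theorem for curves}, arXiv:2609.11106.

\bibitem[DY]{DY} H.~Diao and Z.~Yao, \emph{Monodromy and rigidity of crystalline
local systems}, arXiv:2509.19813.

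\bibitem[Ga]{Gao} H.~Gao, \emph{Limit of torsion semi-stable Galois representations
with unbounded weights}, arXiv:1905.08020.

\bibitem[GY]{GY} H.~Guo and Z.~Yang, \emph{Pointwise criteria of $p$-adic local
systems}, arXiv:2409.19742.

\bibitem[Ha]{Hansen} D.~Hansen, \emph{Vanishing and comparison theorems in rigid
analytic geometry}, Compos. Math. \textbf{156} (2020).

\bibitem[Ka]{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie},
Algebraic analysis, geometry, and number theory, Johns Hopkins University Press,
1989.

\bibitem[Li]{Liu} T.~Liu, \emph{Torsion $p$-adic Galois representations and a
conjecture of Fontaine}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007).

\bibitem[LL]{LL} B.~Lawrence and S.~Li, \emph{A counterexample to an optimistic
guess about \'etale local systems}, C. R. Math. Acad. Sci. Paris \textbf{359}
(2021).

\bibitem[Lu]{Lut} W.~L\"utkebohmert, \emph{Riemann's existence problem for a
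$p$-adic field}, Invent. Math. \textbf{111} (1993).

\bibitem[LZ]{LZ} R.~Liu and X.~Zhu, \emph{Rigidity and a Riemann--Hilbert
correspondence for $p$-adic local systems}, Invent. Math. \textbf{207} (2017).

\bibitem[Ma]{Mathew} A.~Mathew, \emph{Faithfully flat descent of almost perfect
complexes in rigid geometry}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem[OSZ]{OSZ} A.~Oswal, A.~N.~Shankar and X.~Zhu, \emph{A $p$-adic analogue of
Borel's theorem}, preprint.

\bibitem[Ra]{Ray} M.~Raynaud, \emph{$p$-groupes et r\'eduction semi-stable des
courbes}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
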